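# Polynomial-time identification of linear state space models and sampled multivariate Lévy-driven CARMA processes at a uniform parametric rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the estimation of a $d$-dimensional linear state space model with $N$ states from $n$ consecutive values of its output. We construct a polynomial-time estimator which is itself a state space model, of order at most the true one. In the Gaussian case its Rényi divergence rate from the true model is at most $1/n$ times a polynomial in $N$, $d$, $\log n$ and the logarithm of a signal-to-noise ratio. The bound needs no identifiability condition and no lower bound on Hankel singular values, and poles and zeros may be arbitrarily close to the unit circle. The main tool is a polynomial-time stochastic model reduction which respects the prescribed order and is optimal up to a factor $N+d$ and a logarithm. The results extend to independent noise with finite fourth moments, and hence to equidistantly sampled Lévy-driven CARMA processes.

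## 1. Introduction

A basic problem of time series analysis is to fit the linear state space model

$$X_t=FX_{t-1}+Z_{t-1},\qquad Y_t=HX_t+W_t,\qquad t\in\mathbb Z,\tag{1.1}$$

with $X_t\in\mathbb R^N$ and $Y_t\in\mathbb R^d$, to observations $Y_1,\dots,Y_n$. The standard method is quasi maximum likelihood (QML). Its consistency and asymptotic normality are established in Hannan and Deistler (1988) for martingale difference innovations. Schlemm and Stelzer (2012) prove them for general strongly mixing models, including sampled multivariate continuous-time ARMA (MCARMA) processes.

This theory leaves two questions open. First, the estimator is the global optimum of a non-convex criterion, and the theory does not say how to find it. Second, the theory is pointwise. It gives no sample size that suffices for all models of a given order, and its conditions degenerate when poles and zeros nearly cancel or approach the unit circle. We ask whether *a model of the correct order can be computed in polynomial time and attain the parametric rate uniformly.*

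Regression and subspace methods avoid global optimization and can be efficient for each fixed model (Hannan and Rissanen, 1982; Bauer, 2005). The finite-sample bounds of Tsiamis and Pappas (2019) deteriorate with the smallest non-zero singular value of a Hankel-type matrix and with the memory of the Kalman filter. For systems with observed inputs, guarantees for a realization of the correct order rest on similar conditioning assumptions (Simchowitz, Boczar and Recht, 2019; Djehiche and Mazhar, 2022; Bakshi et al., 2023), or on restrictions on the poles (Hardt, Ma and Recht, 2018).

The closest result we know is that of Lee (2022), whose rate is governed by the order rather than the memory. It uses observed white inputs, and it estimates an impulse response that is not constrained to have order $N$. Online methods likewise give up the order constraint and return forecasts (Tsiamis and Pappas, 2020; Ghai et al., 2020; Rashidinejad, Jiao and Russell, 2020; Marsden and Hazan, 2026).

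In the first part of this paper we answer the question affirmatively, up to logarithmic factors. Recovering the coefficient matrices is intrinsically ill-conditioned (Li et al., 2025), so we measure the error by the Rényi divergence rate $\mathscr D$ between spectral densities. For a Gaussian model our estimator has order at most the true one, and with probability at least $1-2/n$,

$$\mathscr D(f,\hat f)\le C\,\frac{(N+d)Nd\,q^2\log^3n}{n}.\tag{1.2}$$

Here $C$ is an absolute constant. One may always take $q\asymp N\log(nd\Lambda)$, where $\Lambda$ bounds the variance of $Y_t$ and the inverse of the innovation covariance. The model enters in no other way. To our knowledge, this is the first bound of this kind for a polynomial-time estimator that respects the order.

The main difficulty is to reduce a preliminary estimate of large order to order $N$. Classical stochastic model reduction works with canonical correlations, or equivalently with the phase of the spectral factor (Desai and Pal, 1984; Jonckheere and Helton, 1985; Green, 1988). Its guarantees concern the supremum norm, in which spectral densities of order $N$ cannot be estimated uniformly. We obtain an integrated guarantee by appending a bank of delays to the phase function before Hankel norm approximation. This amounts to using a Dirichlet-type norm; weighted Hankel operators of that kind go back to Treil and Volberg (1994). The preliminary estimate combines the filters of Capon (1969), flat-top smoothing (Politis and Romano, 1995) and the selection rule of Lepski (1990).

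In the second part we apply the theory to sampled MCARMA processes. The results we know for these models are pointwise and asymptotic (Schlemm and Stelzer, 2012; Fasen-Hartmann and Mayer, 2022; Bosserhoff, Francisci and Stelzer, 2026). We obtain a finite-sample bound under a fourth moment condition.

**Outline of the paper.** Sections 2.1 and 2.2 define the loss and state the main results, Theorems 2.2 and 2.3. Sections 2.3 and 2.4 contain the algorithms and proofs. Section 3 treats independent noise and MCARMA processes. Section 4 draws consequences for forecasting and order estimation, and states the limitations of the results.

**Notation.** Integrals are over the unit circle $\mathbb T$ with normalized Lebesgue measure. We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_F$ for the Frobenius norm, and $^*$ for the conjugate transpose. For a matrix function $\phi$ we put $\|\phi\|_2^2=\int\|\phi\|_F^2$, $\|\phi\|_\infty=\sup_{\mathbb T}\|\phi\|$ and $\phi_{[r]}(z)=\phi(rz)$. Its Taylor coefficients are $\phi_j$. The Hardy space of $\mathbb C^d$-valued functions is $H^2$. The projections onto non-negative, negative and positive frequencies are $P_+$, $P_-$ and $P_{>0}$, and $\Gamma_\phi x=P_-(\phi x)$ is the Hankel operator on $H^2$. The backshift operator is $\mathrm B$. The letter $C$ denotes absolute constants.

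## 2. Estimation for state space models

### 2.1. Preliminaries and definition of the loss

We assume that the eigenvalues of $F$ lie in the open unit disc. The noise $(Z_t,W_t)$ is strictly stationary, centred and serially uncorrelated, with a finite covariance matrix of rank $p$. We can then write $Z_t=G\xi_t$ and $W_t=G_0\xi_t$, where $\xi$ is a $p$-dimensional white noise with identity covariance. Thus

$$Y_t=g(\mathrm B)\xi_t,\qquad g(z)=G_0+zH(I-zF)^{-1}G.$$

We call $f=gg^*$ the spectral density, omitting the factor $2\pi$. The covariance matrix $V$ of the linear innovations is assumed non-singular. Then $f=hh^*$, where

$$h(z)=\big(I+zH(I-zF)^{-1}K\big)V^{1/2}$$

is analytic and invertible in the open disc and $K$ is the Kalman gain (Hannan and Deistler, 1988, Chapter 1).

**Definition 2.1.** The *order* of a rational matrix function $\phi$ which is analytic at zero is the least size of $F$ in a representation $\phi(z)=\phi(0)+zH(I-zF)^{-1}G$. The class $\mathcal S_N$ consists of the functions $\phi\phi^*$ on $\mathbb T$, where $\phi$ is $d\times d$ with real coefficients, has order at most $N$, and satisfies $\det\phi(0)\ne0$. The order of a spectral density is the least $N$ for which it lies in $\mathcal S_N$.

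Every element of $\mathcal S_N$ has an *outer factor*, that is, a factor of order at most $N$ which is analytic and invertible in the open disc (Baggio and Ferrante, 2016; see Oară, 2005, for its computation). So $\mathcal S_N$ describes the stable minimum-phase models with $N$ states, unit roots included.

Orders are subadditive under products and unchanged by inversion. By the Schur complement formula, every minor of $\phi$ is a polynomial of degree at most $N$ divided by $\det(I-zF)$.

For positive definite matrices $A,B$, let $e^{x_1},\dots,e^{x_d}$ be the eigenvalues of $A^{-1}B$, and put

$$S(A,B)=\log\frac{\det\frac12(A+B)}{\sqrt{\det A\det B}}=\sum_i\log\cosh\frac{x_i}2,\qquad \operatorname{dist}(A,B)=\max_i|x_i|.$$

Both quantities are invariant under congruence. The second is Thompson's metric, and $\sqrt S$ is a metric by Sra (2016). For spectral densities we define

$$\mathscr D(f,\bar f)=\int S(f,\bar f),\qquad \mathscr H(f,\bar f)=\int\min(\varphi,\varphi^2),\quad\text{where }\varphi=\operatorname{dist}(f,\bar f).$$

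Then $\sqrt{\mathscr D}$ is a metric and $\mathscr H\le9\mathscr D$. Our loss $\mathscr D$ is the Rényi divergence of order $1/2$, per observation, between the Gaussian processes with these spectral densities. In a regular parametrization it is locally one quarter of the Fisher information form.

### 2.2. Technical assumptions and main results

The estimator is given an upper bound $N\ge1$ for the state dimension, and the numbers $q$ and $\lambda$ in the next two assumptions.

**Assumption S1.** The integer $q\ge\log(nd)$ satisfies $\mathbb E\|Y_t\|^2\le e^q$ and $\|h(z)^{-1}\|\le e^q$ for $|z|\le e^{-1/n}$.

This assumption excludes no model, as the following lemma shows.

**Lemma 2.1.** *Let $\mathbb E\|Y_t\|^2\le\Lambda$ and $\|V^{-1}\|\le\Lambda$, where $\Lambda\ge1$, and let $n\ge3$. Then S1 holds with $q=\lceil CN\log(nd\Lambda)\rceil$. If moreover $f\succeq\Lambda^{-1}I$, it holds with $q=\lceil\log(nd\Lambda)\rceil$.*

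*Proof.* Let $\kappa=V^{-1/2}h$ and $|z|\le e^{-1/n}$. The Cauchy–Schwarz inequality gives $\|\kappa(z)\|\le\Lambda\sqrt n$. We have

$$\det\kappa(z)=\frac{\det(I-z(F-KH))}{\det(I-zF)},$$

and neither polynomial vanishes in the open disc. Hence $|\det\kappa(z)|\ge(4n)^{-N}$. Since $\kappa(z)-I$ has rank at most $N$, at most $N$ singular values of $\kappa(z)$ exceed one. Therefore $\|\kappa(z)^{-1}\|\le(4\Lambda n^{3/2})^N$. The second claim follows from the maximum principle for $h^{-1}$. ∎

Let $\mathcal T=\{t:n/2<t\le n\}$. Let $\Sigma_m$ be the average over $t\in\mathcal T$ of the outer products of the stacked vectors $(\xi_t,\dots,\xi_{t-m+1})$.

**Assumption S2.** We have $\lambda\ge1$, and with probability at least $1-\alpha$,

$$\|\Sigma_m-I\|\le\lambda\sqrt{m/n}\qquad\text{for all }1\le m\le n/(4\lambda^2).$$

This condition concerns only the standardized noise and not the system. It is verified in Lemma 3.1.

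By *polynomial time* we mean polynomially many arithmetic operations, evaluations of elementary functions, and eigenvalue or Schur decompositions of matrices of polynomial size, all in exact arithmetic. These operations suffice to solve the Lyapunov and Riccati equations that occur below.

**Theorem 2.2 (Uniform rate with the correct order).** *There are absolute constants $C_0,C$ and an estimator $\hat f$, computed from $Y_1,\dots,Y_n$ and $N,q,\lambda$ in time polynomial in $n$ and $d$, with the following property. Suppose that S1 and S2 hold and that $n\ge C_0N\lambda^2q^2$. Let $N_0\le N$ be the order of $f$. Then, with probability at least $1-\alpha-1/n$,*

$$\hat f\in\mathcal S_{N_0}\qquad\text{and}\qquad\mathscr D(f,\hat f)\le C\,\frac{(N_0+d)N\lambda^2q^2\log n}{n}.$$

The estimator is returned in state space form, and it is not told $N_0$. It rests on the following deterministic result.

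**Theorem 2.3 (Order reduction).** *There is an algorithm which takes an outer factor $\bar h$ of some $\bar f\in\mathcal S_M$ and a number $0<\delta\le10^{-5}$, and returns a spectral density $\hat f$ in time polynomial in $M$, $d$ and $1/\delta$. For every $N\ge0$ and every $f\in\mathcal S_N$ with $\mathscr H(f,\bar f)\le\delta$,*

$$\hat f\in\mathcal S_N\qquad\text{and}\qquad\mathscr D(f,\hat f)\le C(N+d)\,\delta\log(1/\delta).$$

In particular, if some model of order $N$ lies within divergence $\delta/9$ of $\bar f$, the algorithm finds one within divergence $C(N+d)\delta\log(1/\delta)$ of $\bar f$. The factor depends neither on $M$ nor on any condition number.

### 2.3. Proof of Theorem 2.3 – Order reduction

The proof consists of the following steps.

1. On a slightly smaller circle, the integrated error becomes uniformly small (Lemma 2.4).
2. Returning to the unit circle costs little for functions of low order (Lemma 2.5).
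3. An augmented Hankel operator has at most $N$ large singular values (Lemma 2.6).
4. The poles of its best approximant support a good model (Lemma 2.7).

**Lemma 2.4.** *Let $h,\bar h$ be outer factors of $f,\bar f$, and let $\mathscr H(f,\bar f)\le\delta$. For $m\ge1$ put $\rho=e^{-1/m}$ and $\psi=\operatorname{dist}(h_{[\rho]}h_{[\rho]}^*,\bar h_{[\rho]}\bar h_{[\rho]}^*)$. Then*

$$\|\psi\|_\infty\le\sqrt{3m\delta}+3m\delta,\qquad\|\psi\|_2\le\sqrt\delta+\sqrt{3m}\,\delta.$$

*Proof.* We have $\operatorname{dist}(hh^*,\bar h\bar h^*)=2\max\{\log\|\bar h^{-1}h\|,\log\|h^{-1}\bar h\|\}$. The logarithm of the norm of a rational function which is analytic in the open disc is at most the Poisson integral of its boundary values. Thus $\psi$ is at most the convolution of $\varphi$ with the Poisson kernel of radius $\rho$. This kernel has integral one and is bounded by $3m$.

Now split $\varphi$ at the level one. The small part has $L^2$ norm at most $\sqrt\delta$, and the large part has $L^1$ norm at most $\delta$. Young's inequality gives both bounds. ∎

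**Lemma 2.5.** *Let $\Phi$ be $d\times d$ of order at most $N'$, with $\det\Phi(0)\ne0$. Put $\beta(r)=\int S(I,\Phi_{[r]}\Phi_{[r]}^*)$. For $0<r<1$,*

$$\beta(1)\le\beta(r)+2N'\log(1/r).$$

*If $\Phi$ is analytic and invertible in the open disc, then also $\beta(r)\le\beta(1)$.*

*Proof.* Use a minimal realization to write the minors of all sizes of $\Phi$ as $\pi_i/\pi_0$, with polynomials of degree at most $N'$. The empty minor is $\pi_0/\pi_0$, and we let $\det\Phi=\pi_1/\pi_0$. By the Cauchy–Binet formula, $\det(I+\Phi\Phi^*)$ is the sum of the squared moduli of all minors. Hence

$$S(I,\Phi\Phi^*)=\log\sum_i|\pi_i|^2-\log|\pi_0\pi_1|-d\log2.$$

The circular mean of $\log|\pi_0\pi_1|$ is non-decreasing in the radius. The circular mean of $\log\sum_i|z^{-N'}\pi_i|^2$ is non-increasing, because this function is subharmonic in $1/z$. This proves the first claim.

In the second case $\pi_0\pi_1$ has no zeros in the open disc. The mean of $\log|\pi_0\pi_1|$ is then constant for $r\le1$, while the mean of $\log\sum_i|\pi_i|^2$ is non-decreasing. ∎

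We use three standard facts on block Hankel operators (Peller, 2003, Chapters 2 and 4).

* *Kronecker's theorem.* If $k$ has order at most $N$ and is analytic on the closed disc, then $\operatorname{rank}\Gamma_{k^*}\le N$.
* *The Beurling–Lax theorem.* The kernel of a Hankel operator of finite rank $\nu$ is $\Theta H^2$, where $\Theta$ is $d\times d$, analytic in the disc and unitary on $\mathbb T$. Since $\Gamma_{\Theta^*}$ is a partial isometry of rank $\nu$, computing its Hilbert–Schmidt norm gives $\sum_jj\|\Theta_j\|_F^2=\nu$.
* *The matrix version of the theorem of Adamjan, Arov and Kreĭn (1971).* Let a real finite-rank block Hankel operator have singular values $s_1\ge s_2\ge\cdots$. Then it lies within distance $s_{\nu+1}$ of a real block Hankel operator of rank at most $\nu$. Glover (1984) gives state space formulae for this approximant, which apply in discrete time through the bilinear transform.

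**The reduction algorithm.** Put

$$\gamma^2=64\,\delta\log(1/\delta),\qquad m=\lfloor1/(4\gamma^2)\rfloor,\qquad\rho=e^{-1/m},\qquad b=\bar h_{[\rho]}.$$

1. Compute a real rational $c$, analytic and invertible on the closed disc, with $c^*c=bb^*$ on $\mathbb T$. The phase function $U=b^*c^{-1}$ is unitary on $\mathbb T$.
2. Let $\widetilde\Gamma$ be the Hankel operator whose symbol is the block column with entries $U,\ \gamma z^{-1}I,\ \dots,\ \gamma z^{-(m-1)}I$. Let $\nu$ be the number of its singular values exceeding $\gamma\sqrt m$.
3. Compute a Hankel operator $\widehat\Gamma$ of rank $\hat N\le\nu$ with $\|\widetilde\Gamma-\widehat\Gamma\|\le\gamma\sqrt m$. A minimal realization gives $(\ker\widehat\Gamma)^\perp=\{E(I-zA)^{-1}y:y\in\mathbb C^{\hat N}\}$, with $E,A$ real and $A$ stable. Put $\hat H=\sum_jc_j^TEA^j$.
4. Among the functions $\hat k(z)=b(0)+z\hat H(I-zA)^{-1}\hat G$, choose the one that minimizes $\|b^{-1}\hat k-I\|_2$.
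5. Return $\hat f=\hat h\hat h^*$, where $\hat h(z)=\hat k(z/\rho)$.

Step 1 is a Riccati equation, $\hat H$ comes from a Sylvester equation, and step 4 is a linear least squares problem in $\hat G$. All matrices have size polynomial in $M$, $d$ and $m$.

The role of the delays is seen from the identity

$$\|\widetilde\Gamma x\|_2^2=\|\Gamma_Ux\|_2^2+\gamma^2m\|x\|_2^2-\gamma^2\|x\|_\circ^2,\qquad\text{where }\ \|x\|_\circ^2=\sum_{j\ge0}\min(j+1,m)\|x_j\|^2.\tag{2.1}$$

It holds because $\|P_-(z^{-i}x)\|_2^2=\sum_{j<i}\|x_j\|^2$.

Now let $f$ be as in the theorem, with outer factor $h$, and put $k=h_{[\rho]}$. Since $3m\delta\le1/4$, Lemma 2.4 shows that $\psi=\operatorname{dist}(kk^*,bb^*)$ satisfies

$$\|\psi\|_\infty\le2\sqrt{3m\delta}\le1,\qquad\|\psi\|_2\le2\sqrt\delta.\tag{2.2}$$

**Lemma 2.6.** *We have $\nu\le N$.*

*Proof.* The subspace $c\ker\Gamma_{k^*}$ has codimension at most $N$ in $H^2$. For $x$ in this subspace, $b^{-1}kk^*c^{-1}x$ belongs to $H^2$. Therefore

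$$\Gamma_Ux=P_-\big[(I-b^{-1}kk^*b^{-*})Ux\big].$$

The matrix in parentheses has norm at most $e^\psi-1\le2\psi$, so $\|\Gamma_Ux\|_2\le2\|\psi x\|_2$.

Write $x=x'+x''$, where $x'$ contains the frequencies $j<m$. Then $\|x'\|_\infty\le\sqrt{1+\log m}\,\|x\|_\circ$ by the Cauchy–Schwarz inequality, and $\|x''\|_2\le\|x\|_\circ/\sqrt m$. By (2.2),

$$\|\Gamma_Ux\|_2\le4\sqrt\delta\big(\sqrt{1+\log m}+\sqrt3\big)\|x\|_\circ\le\gamma\|x\|_\circ.$$

By (2.1), $\widetilde\Gamma$ has norm at most $\gamma\sqrt m$ on this subspace. The minimax principle completes the proof. ∎

**Lemma 2.7.** *We have $\|b^{-1}\hat k-I\|_2^2\le\frac43\gamma^2(\hat N+d)$.*

*Proof.* Write $\ker\widehat\Gamma=\Theta H^2$. On this subspace $\|\widetilde\Gamma x\|_2\le\gamma\sqrt m\|x\|_2$. Thus (2.1) gives

$$\|\Gamma_U\Theta y\|_2\le\gamma\|\Theta y\|_\circ,\qquad y\in H^2.$$

We use this twice. Since $\|\cdot\|_\circ\le\sqrt m\|\cdot\|_2$,

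$$\|P_-(U\Theta y)\|_2\le\tfrac12\|y\|_2.\tag{2.3}$$

Taking for $y$ the standard basis vectors and summing, we get

$$\|P_-(U\Theta)\|_2^2\le\gamma^2\sum_j(j+1)\|\Theta_j\|_F^2=\gamma^2(\hat N+d).\tag{2.4}$$

Let $\Psi=(U\Theta)^*=\Theta^*c^{-*}b$, and consider the operator $x\mapsto P_{>0}(\Psi x)$ on $zH^2$. Its adjoint sends $zy$ to $zP_+(U\Theta y)$. As $U\Theta$ is unitary on $\mathbb T$, (2.3) shows that the adjoint is bounded below by $\sqrt3/2$. The operator therefore has a right inverse of norm at most $2/\sqrt3$.

Apply this right inverse to the columns of $-P_{>0}\Psi$. By (2.4), we obtain a matrix function $\Xi$ with columns in $zH^2$ such that

$$P_{>0}\big(\Psi(I+\Xi)\big)=0,\qquad\|\Xi\|_2^2\le\tfrac43\gamma^2(\hat N+d).$$

Put $k^\circ=b(I+\Xi)$, so that $k^\circ(0)=b(0)$. The first relation says that the columns of $(k^\circ-b(0))/z$ are orthogonal to $c^{-1}\Theta H^2$. The orthogonal complement of this space in $H^2$ is

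$$P_+\big(c^*(\Theta H^2)^\perp\big)=\{\hat H(I-zA)^{-1}y:y\in\mathbb C^{\hat N}\}.$$

Hence $k^\circ$ has the form allowed in step 4, and $b^{-1}k^\circ-I=\Xi$. The least squares problem has real data, so its minimum is attained at a real $\hat G$. ∎

*Proof of Theorem 2.3.* Lemma 2.6 gives $\hat N\le N$, so $\hat f\in\mathcal S_N$.

Let $\Phi=b^{-1}\hat k$. Since $\Phi(0)=I$, Jensen's formula gives $\int\log|\det\Phi|\ge0$. Using $\log\det B\le\operatorname{tr}(B-I)$, we find

$$\mathscr D(bb^*,\hat k\hat k^*)\le\tfrac12\int\operatorname{tr}(\Phi\Phi^*-I)=\tfrac12\|\Phi-I\|_2^2\le\tfrac23\gamma^2(N+d).$$

Since $\log\cosh(x/2)\le x^2/8$, (2.2) gives $\mathscr D(kk^*,bb^*)\le d\delta/2$.

The function $h^{-1}\hat h$ has order at most $2N$. Lemma 2.5 and the triangle inequality now yield

$$\mathscr D(f,\hat f)\le\mathscr D(kk^*,\hat k\hat k^*)+\frac{4N}m\le d\delta+\tfrac43\gamma^2(N+d)+32N\gamma^2\le35(N+d)\gamma^2.\qquad∎$$

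### 2.4. Proof of Theorem 2.2 – Uniform rate

It remains to construct a long autoregression $\bar f$ with $\mathscr H(f,\bar f)\le CN\lambda^2q^2/n$. Ordinary periodogram smoothing does not suffice, because $f$ may have an exponentially large dynamic range and rotating eigenvectors. We proceed as follows.

1. Most frequencies have a large neighbourhood on which $g$ and $h^{-1}$ are analytic (Lemma 2.8).
2. At such frequencies, local prewhitening gives a small *relative* error (Lemma 2.9).
3. The local estimates are joined by a partition of unity (Proposition 2.10).

**The preliminary estimator.** Put $J=12q$ and $\tau=e^{-6q}$. The *scales* are the numbers $\ell=1,2,4,\dots,\ell_*$ for which

$$\epsilon_\ell:=C_1\lambda\sqrt{J\ell/n}\le1.$$

The absolute constant $C_1\ge6$ is fixed in Lemma 2.9, and $C_0$ is chosen afterwards. For a matrix polynomial $u$ of degree less than $n/2$, let

$$Q(u)=\frac1{|\mathcal T|}\sum_{t\in\mathcal T}\big(u(\mathrm B)Y_t\big)\big(u(\mathrm B)Y_t\big)^*.$$

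Let $\zeta$ run through the grid of $n^3$-th roots of unity, and put $D_k(z)=k^{-1}\sum_{j<k}(z/\zeta)^j$. On $\mathbb T$ we have $|D_k(z)|\le\min\{1,2/(k|z-\zeta|)\}$.

1. For each $\zeta$ and each scale $\ell$, put $m=J\ell$ and $w=D_\ell^J$. Let $v$ minimize $\operatorname{tr}Q(wv)+\tau\|v\|_2^2$ among complex $d\times d$ polynomials of degree at most $2m$ with $v(\zeta)=I$. Set
$$u_\ell=wv,\qquad\tilde f_\ell=12m\,Q(D_{6m}u_\ell)-3m\,Q(D_{3m}u_\ell).$$
2. Let $\hat\ell$ be the smallest scale $\ell$ with $\operatorname{dist}(\tilde f_\ell,\tilde f_{\ell'})\le2\epsilon_{\ell'}$ for all scales $\ell'\ge\ell$. The distance counts as infinite unless both matrices are positive definite. Put $a_\zeta=\tilde f_{\hat\ell}^{-1/2}u_{\ell_*}$. If $\hat\ell$ does not exist or $\|a_\zeta\|_2>e^{4q}$, put $a_\zeta=I$ instead.
3. Let the weights $\chi_\zeta$ be proportional to $|D_{n^2}|^{2J}$, with $\sum_\zeta\chi_\zeta=1$. Set
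$$\Omega=\tau I+\sum_\zeta\chi_\zeta\,a_\zeta^*a_\zeta,\qquad\bar f=\Omega^{-1}.$$

The trigonometric polynomial $|D_{n^2}|^{2J}$ has degree less than $n^3$. Its sum over the grid is therefore a constant, and this constant is at least one. Thus $\Omega$ is a trigonometric polynomial of degree at most $2n^3$. Its coefficients are real, because the construction commutes with conjugation. Moreover,

$$e^{-6q}I\preceq\Omega\preceq2e^{9q}I.\tag{2.5}$$

Fejér–Riesz factorization of $\Omega$ gives an outer factor of $\bar f$.

Call $\zeta$ *regular at scale $\ell$* if $g$ and $h^{-1}$ are analytic, with norm at most $e^{2q}$, on the closed disc of radius $\sigma_\ell=4e/\ell$ about $\zeta$. Regularity at one scale implies regularity at all larger ones. By S1 and the Cauchy–Schwarz inequality, both functions are bounded by $e^q$ on $|z|\le e^{-1/n}$, so the next lemma applies to them.

**Lemma 2.8.** *Let $\phi$ have order at most $N$ and be analytic with $\|\phi\|\le e^q$ on $|z|\le e^{-1/n}$. Then $\int\log^+(e^{-q}\|\phi\|)\le N/n$. Moreover, let $\sigma\ge1/n$. For all $\zeta\in\mathbb T$ outside a set of measure at most $CN\sigma$, the function $\phi$ is analytic and bounded by $e^{q+1}$ on $|z-\zeta|\le\sigma$.*

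*Proof.* Put $s=e^{1/n}z$ and write $\phi(z)=\pi(s)/\prod_{j\le N}(1-\mu_js)$, with $|\mu_j|<1$ and $\deg\pi\le N$. Apply the maximum principle to $\pi(s)/\prod_j(s-\bar\mu_j)$ on $|s|\ge1$. This gives

$$\|\phi(z)\|\le e^q\prod_j\left|\frac{s-\bar\mu_j}{1-\mu_js}\right|=e^q\prod_j\left(1+\frac{(|s|^2-1)(1-|\mu_j|^2)}{|1-\mu_js|^2}\right)^{1/2},\qquad|s|\ge1.$$

The logarithm of each factor is non-negative. By Jensen's formula, its mean on $|s|=e^{1/n}$ is at most $1/n$. This proves the first claim.

For the second we may assume $\sigma\le1$. If $|z-\zeta|\le\sigma$, then $|s-\zeta|\le3\sigma$. Discard the $\zeta$ with $|1-\mu_j\zeta|\le6\sigma$ for some $j$; they have measure at most $CN\sigma$. For the others, the logarithm of the product is at most

$$C\sigma\sum_j\frac{1-|\mu_j|^2}{|1-\mu_j\zeta|^2}.$$

This has mean $CN\sigma$, and Markov's inequality finishes the proof. ∎

**Lemma 2.9.** *If $C_1$ is large enough, the following holds with probability at least $1-\alpha-1/n$. Whenever a grid point $\zeta$ is regular at a scale $\ell$,*

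1. *$\operatorname{dist}(\tilde f_\ell,f(\zeta))\le\epsilon_\ell$;*
2. *$\operatorname{dist}\big(u_\ell(z)f(z)u_\ell(z)^*,f(\zeta)\big)\le C/n$ for $z\in\mathbb T$ with $|z-\zeta|\le2e/n^2$;*
3. *$\|f(\zeta)^{-1/2}u_\ell\|_2^2\le Cde^{6q}$.*

*Proof.* **Step 1: Taylor approximation.** Let $T$ and $T'$ be the Taylor polynomials of degree $J-1$ of $g$ and $h^{-1}$ at $\zeta$. Then $wT$ and $wT'$ have degree less than $m$. We claim that on $\mathbb T$,

$$\|w(g-T)\|\le e^{-J}(\|g\|+2e^{2q}),\qquad\|wT'\|\le2e^{2q},\qquad\|w(T'h-I)\|\le e^{-J}(1+2e^{2q}\|g\|).\tag{2.6}$$

Put $r=|z-\zeta|/\sigma_\ell$. Then $|w|\le\min\{1,(2er)^{-J}\}$, and the $j$th Taylor term has norm at most $e^{2q}r^j$.

If $r\le1/2$, both Taylor polynomials are bounded by $2e^{2q}$ and both remainders by $2e^{2q}r^J$. If $r>1/2$, then $|w|r^j\le e^{-J}2^{-j}$ for $j<J$, so $|w|\le e^{-J}$ and $\|wT\|,\|wT'\|\le2e^{2q-J}$. Since $\|h\|=\|g\|$ on $\mathbb T$, this proves (2.6).

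**Step 2: the good event.** Let $R_t=\big(w(g-T)\big)(\mathrm B)\xi_t$. By (2.6), $\mathbb E\|R_t\|^2\le9de^{-20q}$. There are at most $n^5$ triples $(\zeta,\ell,t)$ with $\zeta$ regular at $\ell$ and $1\le t\le n$. So with probability at least $1-1/n$, all of them satisfy $\|R_t\|\le e^{-6q}$. We work on the intersection of this event with the one in S2. The rest of the proof is deterministic.

For a row polynomial $y$ we have $(wy)(\mathrm B)Y_t=(ywT)(\mathrm B)\xi_t+y(\mathrm B)R_t$. Put $\eta=3\lambda\sqrt{m/n}\le1/2$, and apply S2 with window length $9m$. For all $y$ of degree at most $8m$ we obtain

$$\big|Q(wy)^{1/2}-\|ywT\|_2\big|\le\eta\|ywT\|_2+e^{-5q}\|y\|_2.\tag{2.7}$$

**Step 3: the prewhitening filter.** Fix a row vector $\theta$ with $\theta f(\zeta)\theta^*=1$. The minimizer of a positive definite quadratic form under linear constraints depends linearly on the constraint values. Hence $y=\theta v$ minimizes $Q(wy)+\tau\|y\|_2^2$ among rows of degree at most $2m$ with $y(\zeta)=\theta$.

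One competitor is $y^\circ=D_mw\,\theta h(\zeta)T'$. We have $\|\theta h(\zeta)\|=1$ and $\|D_m\|_2=m^{-1/2}$. Using (2.6) and $gg^*=hh^*$, we get $\|y^\circ\|_\infty\le2e^{2q}$ and

$$\|y^\circ wT\|_2\le\|y^\circ wh\|_2+6e^{-8q}\le m^{-1/2}+9e^{-8q}.$$

By (2.7), the criterion at $y^\circ$ is at most $C/m$. The same is then true at $\theta v$. Applying (2.7) again, we find for $x=\theta vwT$ that

$$\|\theta v\|_2\le Ce^{3q},\qquad\|x\|_2\le C/\sqrt m.\tag{2.8}$$

The first bound proves assertion 3.

**Step 4: the local estimate.** The polynomial $x$ has degree less than $3m$, and $x(\zeta)=\theta g(\zeta)$ has norm one. The de la Vallée Poussin kernel reproduces trigonometric polynomials of this degree, so

$$12m\|D_{6m}x\|_2^2-3m\|D_{3m}x\|_2^2=\|x(\zeta)\|^2=1.$$

Apply (2.7) with $y=D_k\theta v$ for $k\in\{3m,6m\}$. By (2.8), $Q(D_k\theta u_\ell)$ differs from $\|D_kx\|_2^2$ by at most $C\eta/m$. Hence $|\theta\tilde f_\ell\theta^*-1|\le C\eta$. As $\theta$ was arbitrary, assertion 1 follows for large $C_1$.

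Finally, (2.8) shows that $x$ has Lipschitz constant at most $Cm$ on $\mathbb T$. For $|z-\zeta|\le2e/n^2$ we thus have $\|x(z)\|=1+O(1/n)$. Such a point lies in the disc of regularity. By (2.6) and (2.8), $\|\theta u_\ell(z)g(z)-x(z)\|\le C\sqrt n\,e^{-7q}$. This proves assertion 2. ∎

**Proposition 2.10.** *On the event of Lemma 2.9, $\mathscr H(f,\bar f)\le C_2N\lambda^2q^2/n$ for an absolute constant $C_2\ge1$.*

*Proof.* For $z\in\mathbb T$, let $\ell(z)$ be the least scale such that $g$ and $h^{-1}$ are analytic and bounded by $e^{2q}$ on the disc of radius $2\sigma_\ell$ about $z$. Put $\ell(z)=\infty$ if there is none. By Lemma 2.8, the set $\{\ell(z)>\ell\}$ has measure at most $CN/\ell$.

Suppose that $\ell(z)<\infty$. Every grid point $\zeta$ with $|\zeta-z|\le2e/n^2$ is regular at all scales from $\ell(z)$ on. By assertion 1 of Lemma 2.9, the scale $\ell(z)$ passes the test in step 2 of the construction. Therefore $\hat\ell\le\ell(z)$ and $\operatorname{dist}(\tilde f_{\hat\ell},f(\zeta))\le3\epsilon_{\ell(z)}$. By assertion 3, the default value of $a_\zeta$ is not used. By assertion 2, at the point $z$,

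$$\operatorname{dist}(h^*a_\zeta^*a_\zeta h,I)=\operatorname{dist}(a_\zeta fa_\zeta^*,I)\le3\epsilon_{\ell(z)}+C/n.$$

The other grid points have total weight at most $n^3e^{-2J}\le e^{-21q}$, and they satisfy $\|a_\zeta(z)h(z)\|^2\le e^{13q}$. Also $\tau\|h(z)\|^2\le e^{-2q}$. Averaging, we obtain $\varphi(z)=\operatorname{dist}(h^*\Omega h,I)\le C\epsilon_{\ell(z)}$. Hence

$$\int_{\{\ell(z)<\infty\}}\varphi^2\le C\sum_\ell\epsilon_\ell^2\,\frac N\ell\le C\,\frac{N\lambda^2q\log n}n.$$

On the remaining set, (2.5) gives $\varphi\le10q+2\log^+\|g\|+2\log^+\|h^{-1}\|$. By Lemma 2.8 and the bound $\ell_*\ge n/(2C_1^2\lambda^2J)$,

$$\int_{\{\ell(z)=\infty\}}\varphi\le\frac{CNq}{\ell_*}+\frac{4N}n\le C\,\frac{N\lambda^2q^2}n.$$

Since $\log n\le q$, the claim follows. ∎

*Proof of Theorem 2.2.* Apply the algorithm of Theorem 2.3 to $\bar f$ with $\delta=C_2N\lambda^2q^2/n$. For large $C_0$ we have $1/n\le\delta\le10^{-5}$. By Proposition 2.10, the true density $f\in\mathcal S_{N_0}$ satisfies the hypothesis of that theorem with probability at least $1-\alpha-1/n$. Both assertions follow. Computing $\bar f$ takes polynomially many least squares problems, and its order is at most $2dn^3$. ∎

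## 3. Estimation for multivariate continuous-time ARMA processes

A sampled MCARMA process is the output of a state space model with independent, generally non-Gaussian noise. We first verify S2 for such noise and then state the resulting bound.

### 3.1. Independent noise

**Lemma 3.1.** *Let the $\xi_t$ be independent and identically distributed.*

1. *If $\mathbb E\|\xi_t\|^4\le\mu$, then S2 holds with $\lambda^2=C\mu\log^4(np)/\alpha$.*
2. *If $\xi_t$ is Gaussian, then S2 holds with $\lambda^2=Cp\log^2n$ and $\alpha=1/n$.*

*Proof.* Since $\|\Sigma_m-I\|$ is non-decreasing in $m$, it suffices to treat powers of two with $m\le n/(2\lambda^2)$. Split $\mathcal T$ into at most $2n/m$ consecutive intervals of length $m$, the last possibly shorter. Let $A_i$ be the contribution of the $i$th interval to $|\mathcal T|\Sigma_m$. The $A_i$ with even index are independent, and so are those with odd index.

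By Parseval's identity,

$$\|A_i\|\le\sup_{z\in\mathbb T}\Big\|\sum_s\xi_sz^s\Big\|^2,$$

where $s$ runs over the at most $2m$ times that enter $A_i$. By Bernstein's inequality for polynomials, the supremum is comparable to a maximum over $Cm$ equidistant points.

For part 1, symmetrize and use the sub-Gaussian tail of Rademacher sums in a Hilbert space. This gives

$$\mathbb E\|A_i\|^2\le C\log^2n\ \mathbb E\Big(\sum_s\|\xi_s\|^2\Big)^2\le C\mu m^2\log^2n.$$

Symmetrization and the matrix Khintchine inequality (Tropp, 2016) give, for each parity class,

$$\mathbb E\Big\|\sum_i(A_i-\mathbb EA_i)\Big\|^2\le C\log(np)\sum_i\mathbb E\|A_i\|^2.$$

Thus $\mathbb E\|\Sigma_m-I\|^2\le C\mu(m/n)\log^3(np)$. Chebyshev's inequality and a sum over the powers of two prove part 1.

In part 2 we have $mp\log^2n\le n$. Gaussian tail bounds show that $\|A_i\|\le L:=Cm(p+\log n)$, except with probability $n^{-8}$. Setting $A_i$ to zero on the exceptional event changes its mean by at most $C/n^3$. The truncated matrices satisfy $\|\sum_i\mathbb EA_i^2\|\le nL$. By the matrix Bernstein inequality (Tropp, 2012, Theorem 1.4), the centred sum over each parity class has norm at most $C(\sqrt{nL\log n}+L\log n)$, except with probability $n^{-3}$. Dividing by $|\mathcal T|$ and taking a union bound proves part 2. ∎

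A Gaussian model can be written in innovations form, with $g=h$ and $p=d$. Theorem 2.2 and Lemmas 2.1 and 3.1 therefore prove (1.2) whenever $n\ge CNdq^2\log^2n$.

### 3.2. Equidistant observations

An MCARMA process is the stationary output of

$$\mathrm dX(s)=\mathcal AX(s)\,\mathrm ds+\mathcal B\,\mathrm dL(s),\qquad Y(s)=\mathcal CX(s).$$

Here $L$ is a centred Lévy process, and the eigenvalues of the $N\times N$ matrix $\mathcal A$ have negative real parts.

**Theorem 3.2.** *Suppose that $\mathbb E\|L(1)\|^4<\infty$, and let $Y_t=Y(t\Delta)$ for some $\Delta>0$. Let $f$ be the spectral density of this sequence, and assume that $\mathbb E\|Y_t\|^2\le\Lambda$ and $\|V^{-1}\|\le\Lambda$. Let $\mu$ bound the fourth moment of the norm of its standardized state noise. Put*

$$q=\lceil CN\log(nd\Lambda)\rceil,\qquad\lambda^2=C\mu\log^4(nN)/\alpha.$$

*If $n\ge C_0N\lambda^2q^2$, then with probability at least $1-\alpha-1/n$ the estimator of Theorem 2.2 has order at most that of $f$, and*

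$$\mathscr D(f,\hat f)\le C\,\frac{\mu\,(N+d)N^3\log^2(nd\Lambda)\log^5(nN)}{\alpha\,n}.$$

*Proof.* The sampled process satisfies (1.1) with $F=e^{\mathcal A\Delta}$, $H=\mathcal C$ and $W=0$. Its state noise is independent and distributed as $\int_0^\Delta e^{\mathcal A(\Delta-s)}\mathcal B\,\mathrm dL(s)$ (Schlemm and Stelzer, 2012, Proposition 3.6). The integrand is bounded, so this noise has finite fourth moments, and $p\le N$. Apply Lemma 2.1, Lemma 3.1 and Theorem 2.2. ∎

The theorem needs no canonical parametrization, no minimality, and no restriction on the imaginary parts of the eigenvalues of $\mathcal A$. It concerns the second-order structure of the sampled process. We do not claim that $\hat f$ can be embedded in continuous time.

## 4. Practical applicability

### 4.1. Forecast errors, prediction and order

We now translate a bound on $\mathscr D$ into more familiar terms. For an outer factor $h$, let $T_s(h)$ be the lower triangular block Toeplitz matrix with entries $h_0,\dots,h_{s-1}$. Let $\mathcal L_s(h)$ be the centred Gaussian law with covariance $T_s(h)T_s(h)^T$. For a Gaussian process this is the joint law of the forecast errors at horizons $1,\dots,s$.

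For a candidate model with outer factor $k$, the limiting QML criterion is, up to a constant,

$$\mathscr Q(k)=\log\det\big(k(0)k(0)^T\big)+\|k^{-1}h\|_2^2.$$

**Proposition 4.1.** *Let $f,\hat f\in\mathcal S_N$, $N\ge1$, have outer factors $h,\hat h$, and let $\mathscr D(f,\hat f)\le\epsilon$ with $0<\epsilon\le1$.*

1. *For $s\le1/\epsilon$, we have $\mathrm{KL}\big(\mathcal L_s(h)\,\|\,\mathcal L_s(\hat h)\big)\le Cs\epsilon$.*
2. *For $r=e^{-\epsilon}$, the model $\hat h_{[r]}$ is stable, strictly minimum-phase and of order at most $N$. If $f$ and $f^{-1}$ are bounded, then*
$$\mathscr Q(\hat h_{[r]})-\mathscr Q(h)\le CN\|f\|_\infty\|f^{-1}\|_\infty\,\epsilon.$$
3. *If $\epsilon$ is below a threshold depending on $f$, then the order of $\hat f$ is at least that of $f$.*

*Proof.* Let $\Phi=\hat h^{-1}h$. Lemma 2.4 with $m=1/\epsilon$ and $\delta=9\epsilon$ shows that the eigenvalues of $\Phi_{[r]}\Phi_{[r]}^*$ lie in a fixed compact subset of $(0,\infty)$. On this set, $x-1-\log x\le C\log\frac{1+x}{2\sqrt x}$. Integrate this inequality, using the second part of Lemma 2.5 and the harmonicity of $\log|\det\Phi|$. The result is

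$$\big[\|\Phi_0\|_F^2-d-\log\det\Phi_0\Phi_0^T\big]+\sum_{j\ge1}r^{2j}\|\Phi_j\|_F^2\le C\epsilon.\tag{4.1}$$

The bracket is non-negative. Twice the divergence in part 1 equals $s$ times the bracket plus $\sum_{1\le j<s}(s-j)\|\Phi_j\|_F^2$. This proves part 1.

The difference in part 2 equals the bracket plus $\|\hat h_{[r]}^{-1}h-\Phi_0\|_2^2$. We have

$$\hat h_{[r]}^{-1}h=\Phi_{[r]}+\Phi_{[r]}h_{[r]}^{-1}(h-h_{[r]}).$$

The operator $\Gamma_{h^*}$ has rank at most $N$ and norm at most $\|h\|_\infty$. Hence

$$\|h-h_{[r]}\|_2^2\le\epsilon\sum_jj\|h_j\|_F^2\le\epsilon N\|f\|_\infty.$$

Together with (4.1) and $\|h_{[r]}^{-1}\|_\infty^2\le\|f^{-1}\|_\infty$, this proves part 2.

For part 3, multiply $\hat h$ on the right by an orthogonal matrix so that $\Phi_0$ is positive definite. By (4.1), each Taylor coefficient of $\hat h=h\Phi^{-1}$ tends to that of $h$ as $\epsilon\to0$. The order is the rank of the block Hankel matrix of these coefficients, and rank is lower semicontinuous. ∎

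Combined with Theorem 2.2, part 3 shows that for a fixed model the estimator finds the true order once its error bound is small enough.

### 4.2. Sharpness and limitations

For a fixed regular Gaussian model of order $N$, the QML estimator is efficient. Its loss $4n\mathscr D$ is asymptotically chi-squared with $2Nd+d(d+1)/2$ degrees of freedom. The uniform bound (1.2) exceeds this pointwise benchmark by a factor of order $Nq^2\log^3n$. Thus the rate in $n$ is optimal up to logarithms. We do not know whether the additional powers of $N$ can be removed in polynomial time.

The estimator needs upper bounds for $N$, $q$ and $\lambda$. Its running time is a polynomial of high degree, which we have not tried to reduce, and we have not analysed rounding errors.
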